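\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pat}{\partial}
\newcommand{\bpat}{\bar\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Ba}{\mathsf{B}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pe}{P_{\mathrm{ex}}}
\newcommand{\Pc}{P_{\mathrm{co}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Schr\"odinger operators and the graph of $df$]{Schr\"odinger operators, eigenvalue counting and the volume of the graph of $df$}
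\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic function on a complete K\"ahler manifold with bounded geometry, and let $\Delta_f$ be the Laplacian of $\bpat+\pat f\wedge$. Fan proved that $\Delta_f$ has discrete spectrum when $f$ is strongly tame. With no hypothesis on $f$, we bound the eigenvalue counting function of $\Delta_f$ above and below by the volume of a piece of the graph of $df$. The constants do not depend on $f$. We also obtain:
\begin{itemize}
\item necessary and sufficient conditions for the resolvent to be compact, and to lie in a given Schatten class;
\item polynomials for which the classical Weyl formula predicts the wrong exponent;
\item for every polynomial on $\C^n$, the exact set of degrees in which the spectrum is discrete.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

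\subsection{The form Schr\"odinger operator: its origin in physics}

Let $(M,g)$ be a complete noncompact K\"ahler manifold of complex dimension $n$ with bounded geometry. This means that the injectivity radius is positive and that the curvature and each of its covariant derivatives are bounded. A holomorphic function $f$ on $M$ defines the operators
$$\bpat_f=\bpat+\pat f\wedge,\qquad D_f=\bpat_f+\bpat_f^\dag,\qquad \Delta_f=D_f^2$$
on $L^2$ forms. The last one is the Hamiltonian of $N=2$ supersymmetric quantum mechanics. Up to a factor it is Witten's Laplacian \cite{Wi} for $f+\bar f$, and its ground states carry the $tt^*$ geometry of Cecotti and Vafa \cite{CV}.

The potential term of $\Delta_f$ is $|\nabla f|^2$ plus an indefinite term which is linear in the Hessian $\nabla^2f$ and its conjugate. The spectrum is hard to describe when the Hessian is the larger of the two.

\subsection{The spectrum: progress in mathematics}

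Klimek and Lesniewski \cite{KL} treated a class of polynomials on $\C^n$. Fan calls $(M,g,f)$ \emph{strongly tame} if $|\nabla f|^2-C|\nabla^2f|\to\infty$ at infinity for every $C$. His fundamental theorem \cite[\S2.4]{Fa} says that $\Delta_f$ then has purely discrete spectrum. Li and Wen \cite{LW} developed the $L^2$ Hodge theory under a stronger condition. Dai and Yan \cite{DY1} and Fan and Wang \cite{FW} obtained Hodge decompositions when $|\nabla f|$ is bounded below and $|\nabla^2f|=O(|\nabla f|^2)$ at infinity.

On the growth of the eigenvalues, the closest result that we know is the weak Weyl law of Dai and Yan \cite[Proposition 2.4]{DY2}. It is a polynomial upper bound for the counting function. It assumes bounds on all derivatives of $f$ in terms of $|\nabla f|$, and polynomial growth of the classical phase space volume. For scalar Schr\"odinger operators there are Weyl laws under oscillation conditions on the potential \cite{DY3,BDY}. The results on $\Delta_f$ just quoted all require the gradient to control the Hessian.

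\subsection{Our counting theorem}

Let $N_f(\lambda)\in[0,\infty]$ be the rank of the spectral projection of $\Delta_f$ for $[0,\lambda]$, on forms of all degrees.

\begin{df}
Let $h_1,\dots,h_n$ be the singular values of the complex Hessian $\nabla^2f$. Put
$$V_f(\lambda)=\int_{\{|\nabla f|^2<\lambda\}}\ \prod_{j=1}^n\Big(\lambda+\frac{h_j^2}{\lambda}\Big)\,dv_g .$$
\end{df}

On $\C^n$ this is the volume of the part of the graph $\Gamma_f=\{(z,\xi):\xi=\pat f(z)\}$ where $|\xi|^2<\lambda$, in the metric $\lambda|dz|^2+\lambda^{-1}|d\xi|^2$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
There are constants $C,\lambda_0$, depending only on $(M,g)$, such that for every holomorphic $f$ and every $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:main}
C^{-1}V_f(\lambda/C)\le N_f(\lambda)\le C\,V_f(C\lambda).
\end{equation}
On flat $\C^n$ this holds for all $\lambda>0$, with $C=C(n)$.
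\end{thm}

\begin{crl}[Corollary \ref{crl:disc}]
$\Delta_f$ has purely discrete spectrum if and only if $|\nabla f|\to\infty$ at infinity.
\end{crl}

So the Hessian plays no role in discreteness. It does affect the growth of the eigenvalues. For $f=z_1z_2+z_2^k$ the classical phase space volume is a multiple of $\lambda^4$, whereas $N_f(\lambda)\asymp\lambda^{\max(4,k)}$ (Example \ref{ex:weyl}). The corollary also settles the case of the fourteen exceptional unimodal singularities, which is left open in \cite[\S3.1]{Fa}.

For polynomials we can separate the degrees.

\begin{df}
Let $f$ be a polynomial on $\C^n$. A \emph{limit graph} is a limit, as closed sets, of translates $\Gamma_f-(p_j,0)$ with $p_j\to\infty$. It is an algebraic set. The \emph{valley dimension} $\vd(f)$ is the largest complex dimension of the projection of a limit graph to the $z$-space. We put $\vd(f)=-1$ if all limit graphs are empty.
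\end{df}

\begin{thm}[Theorem \ref{thm:degree}]\label{thm:intro2}
For a polynomial $f$, the spectrum of $\Delta_f$ on $k$-forms is purely discrete if and only if $|k-n|>\vd(f)$.
\end{thm}

The proofs go through an auxiliary complex on the phase space $\C^{2n}$. In Section 2 we show that it has a spectral gap independent of $f$, and that its zero modes satisfy an exact sum rule. In Section 3 we introduce a coupling constant $\tau$. The sum rule gives two monotonicity formulas in $\tau$, so the zero modes can be counted at $\tau=\infty$, where they concentrate on $\Gamma_f$. Section 4 transfers this count to $\Delta_f$. Section 5 treats the individual degrees.

\subsection{Relation to other subjects}

\subsubsection{\underline{Uncertainty principle}}
Estimates of the shape \eqref{eq:main} go back to Fefferman and Phong \cite{Fef} for scalar operators. Limits of translated polynomials are used by Helffer and Nier \cite{HN} to study Witten Laplacians.

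\subsubsection{\underline{Complex geometry}}
Our gap comes from the Akizuki--Nakano identity \cite{AN}, used with both signs. The coupling to a Fock space was suggested by the exactness theorem of Lazarsfeld and Popa \cite{LP}. The limit $\tau\to\infty$ uses the scaling method for Bergman kernels, as in Berman \cite{Be}. The finite homotopy series in Sections 4 and 5 are standard in homological perturbation theory; compare \cite{FW}.

\subsubsection{\underline{Mathematical physics}}
The sum rule has the form of the deformed ADHM equation \cite{NS} and of the equation of quantized holomorphic curves \cite{CT,AHK}. The variation in $\tau$ is an analogue of St\v reda's formula \cite{St}.

\subsection{Further problems}
We do not obtain an asymptotic formula with a sharp constant. Theorem \ref{thm:intro2} is proved only for polynomials. We also do not know whether $|\nabla f|\to\infty$ implies discreteness on every complete K\"ahler manifold.

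\section{Differential geometry on the phase space}

\subsection{Preliminaries from functional analysis}

\subsubsection{\underline{Notation}}
Unless we say otherwise, the positive constants $C,c$ and those implied in $O(\cdot)$ depend only on $n$. On $\C^n$ we take $dz_j,d\bar z_j$ orthonormal and write $e_j=dz_j\wedge$, $\bar e_j=d\bar z_j\wedge$. The derivatives of $f$ are $f_j$ and $H=(f_{ij})$. The ball $\{|z|<s\}$ is $\Ba_s$. A \emph{test form} is a smooth form with compact support.

Points of $\C^{2n}$ are $w=(z,\xi)$, and $q=|w|^2$. The volume element of $\Gamma_f$ is $\det(1+H^\dag H)\,dz$, where $dz$ is Lebesgue measure. We write $\vol_f(s)$ for the volume of $\Gamma_f\cap\{|w|<s\}$.

\subsubsection{\underline{Hilbert complexes}}
We apply spectral theory only to first order differential operators $\dd$ with $\dd^2=0$, smooth coefficients and bounded principal symbol, on a complete manifold. Their minimal and maximal extensions agree, and $D=\dd+\dd^\dag$ is essentially self-adjoint on test forms \cite{Ch}. For a real partition of unity $\sum\chi_i^2=1$ we have the localization formula
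\begin{equation}\label{eq:ims}
\sum\|D(\chi_iu)\|^2=\|Du\|^2+\sum\|[D,\chi_i]u\|^2 .
\end{equation}
The next lemma lets us pass between isomorphic complexes.

\begin{lm}\label{lm:pair}
Suppose that $v\in\Dom\dd$ lies in the spectral subspace $\{|D|\ge\delta\}$, where $\delta>0$. Then for $v'\in\Dom\dd^\dag$,
$$|\la v,v'\ra|\le\delta^{-1}\big(\|\dd v\|\,\|v'\|+\|v\|\,\|\dd^\dag v'\|\big).$$
\end{lm}

\begin{proof}
Put $y=D^{-2}v$ and $v_1=\dd^\dag\dd y$, so that $v=\dd\dd^\dag y+v_1$. We have $\|\dd^\dag y\|\le\|Dy\|\le\|v\|/\delta$. The vector $v_1$ lies in the same spectral subspace and $Dv_1=\dd v$. Hence $\|v_1\|\le\|\dd v\|/\delta$.
\end{proof}

\subsubsection{\underline{Koszul operators}}
Let $S=(S_a)$ be a tuple of commuting operators, and let $\theta_a$ be orthonormal generators of an exterior algebra. The Koszul operator of $S$ is $\dd_S=\sum\theta_aS_a$. Its Laplacian is
\begin{equation}\label{eq:kos}
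(\dd_S+\dd_S^\dag)^2=\sum_aS_a^\dag S_a+\sum_{a,b}[S_a,S_b^\dag]\,\theta_a\theta_b^\dag .
\end{equation}
If $S'$ arises from $S$ by an invertible linear substitution with constant coefficients, then $\dd_{S'}=J\dd_SJ^{-1}$ for the corresponding automorphism $J$ of the exterior algebra. If $S$ splits into two groups, each commuting with the other and with its adjoints, then the Laplacian is the sum of the two Laplacians.

\subsection{The phase space complex}

\emph{Until the end of Section 3, $f$ is a polynomial on $\C^n$.} On $\C^{2n}$ define
$$A_j=\pat_{\bar z_j}+\tfrac12z_j,\qquad Y_j=\pat_{\bar\xi_j}+\tfrac12\xi_j,\qquad a_j^\dag=\xi_j-Y_j,\qquad B_j=f_j(z)-a_j^\dag .$$
The operators $a_j,a_j^\dag$ commute with $Y_i,Y_i^\dag$, and $(A,B,Y)$ is a commuting tuple. Moreover
$$[A_i,A_j^\dag]=[Y_i,Y_j^\dag]=[a_i,a_j^\dag]=\delta_{ij},\qquad [B_i,B_j^\dag]=-\delta_{ij},\qquad [B_i,A_j^\dag]=f_{ij}.$$
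Take $n$ further generators $\gamma_j$ and put
$$\dd=\sum_j(\bar e_jA_j+e_jB_j+\gamma_jY_j),\qquad D=\dd+\dd^\dag,\qquad \cM=\ker D .$$
The operator $D$ is elliptic, with constant principal symbol. Let $P$, $\Pe$, $\Pc$ be the orthogonal projections onto $\cM$ and onto the closures of the ranges of $\dd$ and $\dd^\dag$. Put $P^\perp=1-P$. Let $D'$ be built in the same way from the commuting tuple $(B^\dag,-A^\dag,Y)$. We write $\deg_e$, $\deg_{\bar e}$, $\deg_\gamma$ for the partial degrees.

\subsubsection{\underline{Uniform spectral gap}}

\begin{prop}\label{prop:gap}
\begin{enumerate}
\item $|D|=|D'|$.
\item $D^2$ commutes with $\deg_\gamma$, and $D^2\ge\sum Y_j^\dag Y_j+\deg_\gamma$.
\item $\cM$ lies in degree $n$, and $D$ has no spectrum in $(-c,c)\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $t>0$ let $\Box_t$ and $\Box_t'$ be the Laplacians of $(A,tB,Y)$ and $(tB^\dag,-A^\dag,Y)$. Each is the sum of a nonnegative operator and of $\Box_Y=\sum Y_j^\dag Y_j+\deg_\gamma$. Put $\mathcal H=\sum(f_{ij}e_i\bar e_j^\dag+\overline{f_{ij}}\,\bar e_ie_j^\dag)$. By \eqref{eq:kos} and the symmetry $f_{ij}=f_{ji}$,
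\begin{align*}
\Box_t&=\textstyle\sum(A_j^\dag A_j+t^2B_j^\dag B_j)+\deg_{\bar e}-t^2\deg_e+t\mathcal H+\Box_Y,\\
\Box'_t&=\textstyle\sum(A_jA_j^\dag+t^2B_jB_j^\dag)+t^2\deg_{\bar e}-\deg_e+t\mathcal H+\Box_Y .
\end{align*}
Therefore
$$\Box_t-\Box_t'=(1-t^2)(\deg_e+\deg_{\bar e}-n).$$
Taking $t=1$ gives (1) and (2).

Since $\Box_t'\ge\deg_\gamma$, in total degree $k$ we have $\Box_t\ge n-k$ for $t^2=2$, and $\Box_t\ge(k-n)/2$ for $t^2=1/2$. So for $k\ne n$ one of these two operators is at least $1/2$. The corresponding Koszul operator is $J\dd J^{-1}$, with $J=t^{\deg_e}$. For a test form $u$ of degree $k$, Lemma \ref{lm:pair} applied to $Ju$ and $J^{-1}u$ gives $\|u\|\le C\|Du\|$.

Finally, let $u$ have degree $n$ and lie in the spectral subspace $\{0<|D|<1/C\}$. Then $\dd u$ and $\dd^\dag u$ lie in that subspace and have degrees $n\pm1$. They vanish, and hence $u=0$.
\end{proof}

\subsubsection{\underline{Local operators}}
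Call an operator \emph{local} if it, and each of its iterated commutators with the real coordinates, is bounded by a constant depending only on $n$ and the number of commutators. Local operators are bounded on the weighted spaces $L^2_p=(1+q)^{-p/2}L^2$, $p\in\mathbb Z$. They preserve $\cS=\bigcap_pL_p^2$.

The commutator of $D$ with a coordinate is a constant matrix. So $(D-\zeta)^{-1}$ is local for $|\zeta|=c/2$. By Cauchy's formula, $P$ and $K=D^{-1}P^\perp$ are local. So is $\kappa=\dd^\dag K^2$, which is the part of $K$ that lowers the degree. We have
\begin{equation}\label{eq:hom}
\dd\kappa+\kappa\dd=1-P\ \text{ on }\Dom\dd,\qquad \kappa^2=\kappa P=0 .
\end{equation}
Note also that $w_a$ commutes with $\dd$, and $\bar w_a$ with $\dd^\dag$.

\subsubsection{\underline{Sum rule}}

\begin{prop}\label{prop:sum}
For $u\in\cM\cap\cS$,
$$\sum_{a=1}^{2n}\big(\|Pw_au\|^2-\|P\bar w_au\|^2\big)=n\|u\|^2 .$$
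\end{prop}

\begin{proof}
By Proposition \ref{prop:gap}(2), $Y_ju=0$. Hence $\xi_ju=a_j^\dag u$ and $\|Y_j^\dag u\|=\|u\|$. In the sum $\bar\xi_ju=a_ju+Y_j^\dag u$, the first term lies in $\ker Y_j\supset\cM$ and the second is orthogonal to $\ker Y_j$. Thus
$$\|P^\perp\bar\xi_ju\|^2=\|P^\perp a_ju\|^2+\|u\|^2 .$$
A direct computation gives
$$[D,a_j]=e_j=[D',z_j],\qquad [D,\bar z_j]=\bar e_j=-[D',a_j^\dag].$$
Since $Du=D'u=0$, we obtain $Da_ju=D'z_ju$ and $D\bar z_ju=-D'\xi_ju$. As $|D|=|D'|$, an equality $Dv=\pm D'v'$ implies $\|P^\perp v\|=\|P^\perp v'\|$. It follows that
$$\|P^\perp\bar z_ju\|^2+\|P^\perp\bar\xi_ju\|^2=\|P^\perp\xi_ju\|^2+\|P^\perp z_ju\|^2+\|u\|^2 .$$
Now sum over $j$ and use $\|w_au\|=\|\bar w_au\|$.
\end{proof}

\subsubsection{\underline{Translations and densities}}
For $w_0=(z_0,\xi_0)$ put $T_{w_0}v(w)=e^{i\operatorname{Im}(w\cdot\bar w_0)}v(w-w_0)$. This unitary operator commutes with $A_j$ and $Y_j$. Hence $T_{w_0}^{-1}\dd\,T_{w_0}$ is the operator $\dd$ of the polynomial $f(z+z_0)-\xi_0\cdot z$, whose graph is $\Gamma_f-w_0$.

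By ellipticity $P$ has a smooth kernel. Put
$$\cK_f(w)=\operatorname{tr}P(w,w)=\int|P(w,w')|^2dw',\qquad \cK'_f(w)=\int|w-w'|^2|P(w,w')|^2dw' .$$

\subsection{Example: quadratic potentials}

\begin{lm}\label{lm:model}
If $f=\frac12z^THz$, then $\int_{\C^n}\cK_f(0,\nu)\,d\nu=\pi^{-n}\det(1+H^\dag H)$.
\end{lm}

\begin{proof}
Choose unitary coordinates $(y,x)$ on $\C^{2n}$ with $\Gamma_f=\{x=0\}$. Since $B-Y=Hz-\xi$, we have $\dd=J\dd_0J^{-1}$, where $\dd_0$ is the Koszul operator of $(\pat_{\bar y}+y/2,\ \pat_{\bar x},\ x)$. The Laplacian of $(\pat_{\bar x},x)$ is the complex harmonic oscillator, whose kernel is a line \cite[\S2.2]{Fa}. So the harmonic space $\cM_0$ of $\dd_0$ is the Bargmann--Fock space in $y$. The $T_y$ with $y\in\Gamma_f$ act on it by the standard irreducible representation.

Both $\cM_0$ and $\cM$ represent the reduced cohomology. Hence $PJ:\cM_0\to\cM$ is a bounded isomorphism commuting with the $T_y$, and its polar part is a unitary equivalence. Fix a unit vector $u\in\cM$. The orthogonality relations \cite[Chapter 1]{Fo} give $P=\pi^{-n}\int_{\Gamma_f}\la\,\cdot\,,T_yu\ra T_yu\,dy$. Therefore
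$$\cK_f(0,\nu)=\pi^{-n}\det(1+H^\dag H)\int|u(-z,\nu-Hz)|^2dz .$$
Integrate in $\nu$.
\end{proof}

\section{Deformation along the coupling constant}

\subsection{Counting the zero modes}

Let $R$ be the self-adjoint operator on $\cM$ defined by the closed form $\||w|u\|^2$. This form is densely defined because $P$ preserves $\cS$. A unit vector with $\||w|u\|\le s$ has at least three quarters of its mass in $\{|w|<2s\}$. So any subspace of $\cM$ on which $\||w|u\|\le s\|u\|$ has dimension at most
\begin{equation}\label{eq:crude}
\tfrac43\int_{|w|<2s}\cK_f .
\end{equation}
Thus $R$ has an orthonormal basis of eigenvectors $u_i$, with eigenvalues $r_i$. The sum rule gives $r_i\ge n$.

The eigenvalue equation reads $qu_i=r_iu_i+[q,P]u_i$, and $[q,P]$ maps $L^2_p$ to $L^2_{p-1}$. By induction $u_i\in\cS$, and its $L^2_p$ norm is bounded in terms of $n$, $p$ and an upper bound for $r_i$. Put
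$$\Phi(s)=\sum_i(s^2-r_i)_+,\qquad \Phi_\infty(s)=\pi^{-n}\int_{\Gamma_f}(s^2-q)_+ .$$

\begin{thm}\label{thm:zero}
For all $s>0$ we have $\Phi(s)\le\Phi_\infty(s+C)$ and $\Phi_\infty(s)\le\Phi(s+C)$.
\end{thm}

The proof occupies the rest of this section. Applying the first inequality at $2s$ and the second at $3$ gives the form that we shall use.

\begin{crl}\label{crl:zero}
Let $\mathsf n(s)=\#\{i:r_i<s^2\}$. Then $\mathsf n(s)\le C\vol_f(Cs)$ for $s\ge1$, and $\vol_f(2)\le C\,\mathsf n(C)$.
\end{crl}

For $\tau>0$ define
$$\dd^{(\tau)}=\sum_j\Big[\bar e_j\big(\pat_{\bar z_j}+\tfrac\tau2z_j\big)+(e_j+\gamma_j)\big(\pat_{\bar\xi_j}+\tfrac\tau2\xi_j\big)+\tau e_j(f_j-\xi_j)\Big].$$
Then $\dd^{(1)}=\dd$. Define $P_\tau$ and $\Phi_f(\tau,s)$ from $\dd^{(\tau)}$ as above. The substitution $w'=\sqrt{\tau_0}\,w$ turns $\dd_f^{(\tau_0\tau)}$ into $\sqrt{\tau_0}\,\dd_F^{(\tau)}$, where $F(z)=\tau_0f(z/\sqrt{\tau_0})$. Hence
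\begin{equation}\label{eq:scale}
\Phi_f(\tau_0\tau,s)=\tau_0^{-1}\Phi_F(\tau,\sqrt{\tau_0}\,s).
\end{equation}

\subsection{A priori estimates}

For $u\in\cM\cap\cS$ put $\Theta(u)=\|\Pc qu\|^2-\|\Pe qu\|^2$.

\begin{lm}\label{lm:virial}
Let $u$ be a unit eigenvector of $R$ with eigenvalue $r$. Then $\|P^\perp qu\|=O(\sqrt r)$, and
\begin{align*}
\beta(u)&:=\textstyle\sum_a\la(q-r)Pw_au,Pw_au\ra=\Theta(u)+O(\sqrt r),\\
\alpha(u)&:=\textstyle\sum_a\la(q-r)P\bar w_au,P\bar w_au\ra=-\Theta(u)+O(\sqrt r).
\end{align*}
\end{lm}

\begin{proof}
We have $\||w|u\|=\sqrt r\ge1$ and $P^\perp qu=K[D,q]u$. This gives the first claim.

Write $w_au=y_a+v_a$, where $y_a=Pw_au$ and $v_a=Q_au$, with the local operator $Q_a=P^\perp w_aP=[w_a,P]P$. Then $\|v_a\|=O(1)$ and $\||w|v_a\|=O(\sqrt r)$. Since $w_au$ is closed, $v_a=\dd\kappa v_a$. So $w_bv_a$ is exact, and $\bar w_av_a$ differs from an exact form by $[\dd,\bar w_a]\kappa v_a=O(1)$.

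Put $v=\sum\bar w_av_a$. The form $qu-v=\sum\bar w_ay_a$ is coclosed. Therefore, in norm,
\begin{equation}\label{eq:v}
\Pc v=O(1),\qquad \Pe qu=\Pe v=v+O(1).
\end{equation}
Since $(q-r)u=P^\perp qu$ and $v_a\perp y_a$,
$$\beta(u)=\la P^\perp qu,\,qu-v\ra-\sum_{a,b}\la w_bv_a,w_by_a\ra .$$
The first term equals $\la\Pc qu,qu-v\ra=\|\Pc qu\|^2+O(\sqrt r)$. In the second term $w_bv_a$ is exact, so we may replace $w_by_a$ by
$$P^\perp w_by_a=Q_bw_au=w_av_b+[Q_b,w_a]u .$$
That term is therefore $\sum\la w_bv_a,w_av_b\ra+O(\sqrt r)=\|v\|^2+O(\sqrt r)$. By \eqref{eq:v} it equals $\|\Pe qu\|^2+O(\sqrt r)$.

This proves the formula for $\beta$. Exchanging $w$ with $\bar w$ and $\dd$ with $\dd^\dag$ gives the formula for $\alpha$.
\end{proof}

\begin{lm}\label{lm:trace}
Let $I=\{i:r_i<s^2\}$. Then $n\Phi(s)=\sum_{i\in I}\Theta(u_i)+O(s|I|)$.
\end{lm}

\begin{proof}
Put $t_{ij}=\sum_a|\la w_au_j,u_i\ra|^2$ and $h(r)=(s^2-r)_+$. The sum rule says that $\sum_it_{ij}-\sum_it_{ji}=n$. Hence
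$$n\Phi(s)=\sum_{i,j}t_{ij}\big(h(r_j)-h(r_i)\big).$$
Since $h$ is convex,
$$-1_{i\in I}\,(r_j-r_i)\le h(r_j)-h(r_i)\le 1_{j\in I}\,(r_i-r_j).$$
So $-\sum_I\alpha(u_i)\le n\Phi(s)\le\sum_I\beta(u_j)$. All the sums converge absolutely, because $I$ is finite and $u_i\in\cS$. Now apply Lemma \ref{lm:virial}.
\end{proof}

\subsection{Monotonicity}

\begin{prop}\label{prop:mono}
There is $C_1=C_1(n)$ such that on $\tau\ge1$:
\begin{enumerate}
\item $\tau^{-n}\Phi_f(\tau,s+C_1\tau^{-1/2})$ is nonincreasing, for $s>0$;
\item $\tau^{-n}\Phi_f(\tau,s-C_1\tau^{-1/2})$ is nondecreasing, for $s>C_1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Differentiability of $P_\tau$.} The derivative $\pat_\tau\dd^{(\tau)}$ is multiplication by a fixed polynomial matrix. By scaling, the gap and the bounds for the resolvents on $L^2_p$ are locally uniform in $\tau$. The resolvent identity and Cauchy's formula then show that $\tau\mapsto P_\tau u$ is $C^1$ with values in $\cS$, for each $u\in\cS$. Each weighted norm of the derivative is bounded by a weighted norm of $u$, with a constant that depends on $f$ and is locally uniform in $\tau$.

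Put $E=\sum e_j(e_j^\dag-\gamma_j^\dag)$. It commutes with $\bar e_j$ and $e_j+\gamma_j$, and $[E,e_j]=e_j$. So at $\tau=1$,
$$\pat_\tau\dd^{(\tau)}=[\dd,\psi],\qquad \psi=\tfrac12q-E .$$
Let $u\in\cM\cap\cS$ and $\dot u=\pat_\tau P_\tau u|_{\tau=1}$. Differentiating the equations satisfied by $P_\tau u$ gives $P\dot u=0$, $\dd(\dot u+\psi u)=0$ and $\dd^\dag(\dot u-\psi^\dag u)=0$. Thus
\begin{equation}\label{eq:udot}
\dot u=-\Pc\psi u+\Pe\psi^\dag u .
\end{equation}

\emph{Lower barriers.} Fix $s_0>0$, let $I=\{i:r_i<s_0^2\}$, and put
$$\varphi(\tau,s)=\sum_{i\in I}\la(s^2-q)P_\tau u_i,P_\tau u_i\ra .$$
The operator $\sum_I\la\,\cdot\,,P_\tau u_i\ra P_\tau u_i$ lies between $0$ and $P_\tau$. Hence $\varphi\le\Phi_f$, with equality at $(1,s_0)$. At that point $\pat_s\varphi=2s_0|I|$. By \eqref{eq:udot} and Lemmas \ref{lm:virial} and \ref{lm:trace},
$$\pat_\tau\varphi=-2\operatorname{Re}\sum_I\la qu_i,\dot u_i\ra=\sum_I\Theta(u_i)+O(s_0|I|)=n\varphi+O(s_0|I|).$$
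The implied constant does not depend on $f$, so we may rescale by \eqref{eq:scale}. We find that at every point $(\tau,s)$ the function $\Phi_f$ is touched from below by a $C^1$ function $\varphi$ which satisfies, at that point,
\begin{equation}\label{eq:barrier}
|\tau\pat_\tau\varphi-n\varphi|\le\tfrac12C_1\tau^{-1/2}\,\pat_s\varphi .
\end{equation}

\emph{Conclusion.} On a compact rectangle of values $(\tau,s)$, the numbers $|I|$ are bounded, by \eqref{eq:crude} and interior elliptic estimates. So are the weighted norms of the eigenvectors involved. Hence the barriers are uniformly Lipschitz there, and so is their supremum $\Phi_f$.

The two functions in the statement are therefore locally Lipschitz. Wherever one of them is differentiable, its derivative equals that of the same expression formed with the barrier. By \eqref{eq:barrier} this derivative has the asserted sign.
\end{proof}

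\subsection{The limit $\tau\to\infty$}

\begin{lm}\label{lm:kernel}
Let $F$ range over a compact set of polynomials of bounded degree. Then $\cK_F(w)$ is continuous in $F$. For each $p$ there is $C'$, depending on $p$ and on the set, such that
$$\cK_F(0,\nu)+\cK'_F(0,\nu)\le C'(1+|\nu|)^{-p}.$$
\end{lm}

\begin{proof}
In this proof the constants depend on the set and on $p$. Let $w=(0,\nu)$, and let $v$ be a test form in the unit ball about $w$. By \eqref{eq:kos}, both $\|B_jv\|$ and $\|Y_jv\|$ are at most $\|Dv\|+C\|v\|$. Since $B_j-Y_j=F_j-\xi_j$, we get $|\nu|\,\|v\|\le C(\|Dv\|+\|v\|)$.

Apply this repeatedly to cutoffs of $u\in\cM$ on shrinking balls. The $L^2$ norm of $u$ on the ball of radius $1/2$ is then bounded by any negative power of $1+|\nu|$, times $C\|u\|$. Interior elliptic estimates cost only a fixed power of $1+|\nu|$. Hence
$$|u(w)|\le C(1+|\nu|)^{-p}\|u\|,\qquad u\in\cM .$$
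Take $u=Pv$, and then $u=P\big((x-x(w))v\big)$ for a real coordinate $x$. In the second case the estimate above used only the norm of $u$ on the unit ball about $w$, and this norm is at most $C\|v\|$ because $P$ is local. This bounds $\cK_F$ and $\cK'_F$.

Suppose $F_j\to F$. The operators $D$ converge on a common core, hence in the strong resolvent sense. The gap is uniform, so $P_j\to P$ strongly. By ellipticity $(P_jv)(w)\to(Pv)(w)$ for each $v$. Thus the columns of $P_j(\cdot,w)$ converge weakly in $L^2$. They solve the elliptic equations, so they converge locally uniformly. In particular they converge at $w$.
\end{proof}

\begin{prop}\label{prop:limit}
$\tau^{-n}\Phi_f(\tau,s)\to\Phi_\infty(s)$ as $\tau\to\infty$, locally uniformly in $s$.
\end{prop}

\begin{proof}
Let $\cK_\tau,\cK_\tau'$ be the densities of $P_\tau$, and write $w=(z_0,\pat f(z_0)+\nu/\sqrt\tau)$. By translation and scaling,
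$$\cK_\tau(w)=\tau^{2n}\cK_F(0,\nu),\qquad \cK'_\tau(w)=\tau^{2n-1}\cK'_F(0,\nu),$$
where $F(z)=\tau\big(f(z_0+z/\sqrt\tau)-f(z_0)-\pat f(z_0)\cdot z/\sqrt\tau\big)$. As $\tau\to\infty$, $F$ tends to $\frac12z^TH(z_0)z$, locally uniformly in $z_0$. Also $dw=\tau^{-n}dz_0\,d\nu$. Lemmas \ref{lm:model} and \ref{lm:kernel} and dominated convergence give, for $\chi\in C_c(\C^{2n})$,
\begin{equation}\label{eq:weak}
\tau^{-n}\int\chi\,\cK_\tau\to\pi^{-n}\int_{\Gamma_f}\chi,\qquad \tau^{-n}\int\chi\,\cK'_\tau\to0 .
\end{equation}

We have $\Phi_f(\tau,s)\le\int(s^2-q)_+\cK_\tau$, which gives the upper limit. For the lower limit take $0\le\chi\le1$. Then $0\le P_\tau\chi P_\tau\le P_\tau$, so for $\varepsilon>0$,
\begin{align*}
\Phi_f(\tau,s)&\ge\iint\chi(w)\,(s^2-|w'|^2)\,|P_\tau(w,w')|^2\,dw'dw\\
&\ge\int\chi\,\big(s^2-(1+\varepsilon)q\big)\cK_\tau-(1+\varepsilon^{-1})\int\chi\,\cK'_\tau .
\end{align*}
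Use \eqref{eq:weak}, let $\varepsilon\to0$, and let $\chi$ increase to the indicator of $\{|w|<s\}$. The convergence is locally uniform because the functions increase with $s$ and the limit is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Compare the values at $\tau=1$ of the two functions in Proposition \ref{prop:mono} with their common limit $\Phi_\infty(s)$.
\end{proof}

\section{Spectrum theory of the form Laplacian}

\subsection{Local estimates on $\C^n$}

\subsubsection{\underline{Lower bound}}

\begin{prop}\label{prop:lower}
There is $C_2=C_2(n)\ge2$ with the following property. If $f$ is holomorphic on $\Ba_{2C_2}$, then there is a space of test forms in $\Ba_{C_2}$, of dimension at least $\vol_f(2)/C_2$, on which $\|D_fu\|\le C_2\|u\|$.
\end{prop}

\begin{proof}
We may assume that $f$ is a polynomial. Indeed, a Taylor polynomial of high order changes $D_f$ on $\Ba_{C_2}$ by an operator of norm at most $1$. By Fatou's lemma it retains at least half of $\vol_f(2)$.

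By Corollary \ref{crl:zero} there are $s=s(n)$ and a subspace $\mathscr V\subset\cM\cap\cS$, of dimension at least $c\vol_f(2)$, on which $\||w|u\|\le s\|u\|$. Let $u\in\mathscr V$. It contains no $\gamma_j$, and $Y_ju=0$. So the equation $Du=0$ reads
$$D_fu=\sum_j\big(e_ja_j^\dag+e_j^\dag a_j-\tfrac12z_j\bar e_j-\tfrac12\bar z_j\bar e_j^\dag\big)u,$$
where $D_f$ acts in $z$. Hence $\|D_fu\|\le C\|u\|$.

Expand $u=\sum_\alpha u_\alpha(z)\,(\pi^n\alpha!)^{-1/2}\xi^\alpha e^{-|\xi|^2/2}$. Then $\sum(|\alpha|+n)\|u_\alpha\|^2=\||\xi|u\|^2$. Choose a cutoff $\chi$ supported in $\Ba_{3s}$ and equal to $1$ on $\Ba_{2s}$. The map
$$u\mapsto(\chi u_\alpha)_{|\alpha|\le4s^2}$$
retains at least half of $\|u\|^2$, and $\sum\|D_f(\chi u_\alpha)\|^2\le C\|u\|^2$.

By the min-max principle, a direct sum of $C$ copies of the Dirichlet realization of $\Delta_f$ on $\Ba_{3s}$ has at least $\dim\mathscr V$ eigenvalues below $C$. So one copy has at least $c\dim\mathscr V$ such eigenvalues. Finally, approximate its eigenforms by test forms.
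\end{proof}

\subsubsection{\underline{Upper bound}}

\begin{prop}\label{prop:upper}
There is $C_3=C_3(n)$ with the following property. Let $t\ge s\ge1$ and let $f$ be holomorphic on $\Ba_{C_3t}$. Among the test forms in $\Ba_s$ there is a subspace of codimension at most $C_3t^{2n}\vol_f(C_3t)$ whose elements $u$ satisfy
\begin{equation}\label{eq:upper}
|\la u,u'\ra|\le C_3\Big(\|\bpat_fu\|\,\|u'\|+\|u\|\,\|\bpat_f^\dag u'\|+\frac st\,\|u\|\,\|u'\|\Big)
\end{equation}
for all test forms $u'$ in $\Ba_s$.
\end{prop}

\begin{proof}
First let $f$ be a polynomial.

\emph{Step 1: an enlarged complex.} Let $\mathscr F=\ell^2(\mathbb N^n)$ be the Fock space, with multi-indices $\alpha$ and annihilation operators $c_j$. Put $b_j=z_j-c_j$. On $\mathscr F$-valued forms, with new generators $\eta_j,\vartheta_j$, let
$$\hat\dd=\dd+\sum_j(\eta_jb_j+\vartheta_j\xi_j).$$
This is the Koszul operator of $(A,B,Y,b,\xi)$. Let $\check\dd$ be the Koszul operator of $(A-b,\pat f,Y,b,a^\dag)$. Since $a^\dag=\xi-Y$ and $\pat f=B+a^\dag$, we have $\hat\dd=J\check\dd J^{-1}$, where $J$ depends only on $n$.

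Let $\Omega(w)=\pi^{-n/2}e^{-q/2}\big(z^\alpha/\sqrt{\alpha!}\big)_\alpha\in\mathscr F$. For a function $\phi(z)$, the operators $Y_j$, $b_j$ and $a_j$ annihilate $\phi\Omega$, and
$$(A_j-b_j)(\phi\Omega)=(\pat_{\bar z_j}\phi)\Omega,\qquad (A_j-b_j)^\dag(\phi\Omega)=-(\pat_{z_j}\phi)\Omega .$$
So the isometry $\iota u=u\wedge\vartheta_1\cdots\vartheta_n\,\Omega$ satisfies $\check\dd\iota=\iota\bpat_f$ and $\check\dd^\dag\iota=\iota\bpat_f^\dag$. Put $v=J\iota u$ and $v'=(J^\dag)^{-1}\iota u'$. Then
\begin{equation}\label{eq:vv}
\la v,v'\ra=\la u,u'\ra,\qquad \|\hat\dd v\|\le C\|\bpat_fu\|,\qquad \|\hat\dd^\dag v'\|\le C\|\bpat_f^\dag u'\| .
\end{equation}

\emph{Step 2: a homotopy.} We work with those vectors $y$ for which $y$ and $\dd y$ are square integrable against every power of $1+|w|+|\alpha|$. This space contains $v$. It is preserved by $P$, $\kappa$, $b_j$, $\xi_j$ and $\hat\dd$.

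Extend $\kappa$ so that it anticommutes with the new generators. By \eqref{eq:hom},
$$\hat\dd\kappa+\kappa\hat\dd=1-\Psi,\qquad \Psi=P+X,\qquad X=-\sum_j\big(\eta_j[z_j,\kappa]+\vartheta_j[\xi_j,\kappa]\big).$$
The operator $X$ is local and acts trivially on $\mathscr F$. It raises the degree in the $2n$ new generators, so $X^{2n+1}=0$. Since $\Psi$ commutes with $\hat\dd$, the bounded operator $\kappa'=\kappa\sum_{j=0}^{2n}\Psi^j$ satisfies
$$1-\hat\dd\kappa'-\kappa'\hat\dd=\Psi^{2n+1}=\sum_{j=0}^{2n}\Psi^{2n-j}PX^j .$$
Apply this to $v$ and pair with $v'$. By \eqref{eq:vv},
\begin{equation}\label{eq:poinc}
|\la u,u'\ra|\le C\Big(\|\bpat_fu\|\,\|u'\|+\|u\|\,\|\bpat_f^\dag u'\|+\sum_{j=0}^{2n}\|PX^jv\|\,\|u'\|\Big).
\end{equation}

\emph{Step 3: counting.} Since $u$ is supported in $\Ba_s$, we have $\|(1+q+|\alpha|)^{1/2}v\|\le Cs\|u\|$. By locality the same bound holds for $PX^jv$. This vector lies in $\cM\otimes\mathscr F\otimes\Lambda(\eta,\vartheta)$.

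Let $\Pi$ be the spectral projection of $R+|\alpha|$ for $[0,t^2)$ on that space. Then $\|(1-\Pi)PX^jv\|\le C(s/t)\|u\|$. By Corollary \ref{crl:zero}, the rank of $\Pi$ is at most $Ct^{2n}\vol_f(Ct)$. So by \eqref{eq:poinc} the linear conditions $\Pi PX^jv=0$, $0\le j\le2n$, define the required subspace.

\emph{Step 4: general $f$.} Apply the result to the Taylor polynomials $F$ of $f$. For high order we have $|\pat F-\pat f|\le s/t$ on $\Ba_s$, and this error is absorbed in the last term of \eqref{eq:upper}. Moreover $\limsup\vol_F(Ct)\le\vol_f(2Ct)$. The codimension is an integer, so for high order it is at most $Ct^{2n}\vol_f(2Ct)$.
\end{proof}

\subsection{The counting theorem}

\begin{thm}\label{thm:main}
Let $(M,g)$ be a complete K\"ahler manifold with bounded geometry. There are $C,\lambda_0$, depending only on $(M,g)$, such that \eqref{eq:main} holds for all holomorphic $f$ and all $\lambda\ge\lambda_0$. On flat $\C^n$ it holds for all $\lambda>0$, with $C=C(n)$.
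\end{thm}

\begin{proof}
By \cite[Theorem 9]{WY} there is $r>0$ such that every $p\in M$ is the center of a holomorphic chart $\psi_p:\Ba_r\to M$, injective and with the following uniform bounds. The metric $\psi_p^*g$ is equivalent to the flat metric, and its coefficients have bounded first derivatives. In this proof the constants may depend on these bounds.

\emph{Reduction.} Replace $g$ by $\lambda g$. Then $N_f(\mu)$ and $V_f(\mu)$ become $N_f(\lambda\mu)$ and $V_f(\lambda\mu)$. For $\lambda\ge1$ the charts $\psi_p(z/\sqrt\lambda)$ obey the same bounds and have radius $r\sqrt\lambda$. On $\C^n$ we may use isometric charts of infinite radius for every $\lambda>0$. Note also that $V_f(\mu)\le t^nV_f(t\mu)$ for $t\ge1$. So it suffices to prove
$$N_f(c)\le CV_f(C),\qquad V_f(c)\le CN_f(C),$$
assuming that the radius of the charts exceeds a large constant.

We use three facts about the charts.
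\begin{enumerate}
\item[(a)] Up to a fixed fraction of the chart radius, geodesic balls are comparable to coordinate balls in size and in volume. So for a maximal $\rho$-separated set, the balls of radius $a\rho$ cover $M$ with multiplicity at most $Ca^{2n}$, when $a\ge1$ and $a\rho$ is in this range.
\item[(b)] Where $|\nabla f|$ is bounded, the covariant and the coordinate Hessians differ by a bounded matrix. There $\prod(1+h_j^2)\,dv_g$ is comparable to $\det(1+H^\dag H)\,dz$.
\item[(c)] In a chart, $\la u,v\ra_g=\la u,Gv\ra_0$, where $0$ refers to the flat metric. The matrices $G^{\pm1}$ are smooth, positive and uniformly bounded. The two adjoints are related by $\bpat_f^{\dag_0}G=G\bpat_f^{\dag_g}$.
\end{enumerate}

\emph{Upper bound.} Take $u'=Gu$ in Proposition \ref{prop:upper}, and take $t/s$ to be a large constant. By (c), the forms in the subspace of that proposition satisfy $\|u\|_g\le C_4\|D_fu\|_g$, with $C_4$ independent of $s$.

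Using (a), choose points $p_i$ and a partition $\sum\chi_i^2=1$ such that $\chi_i$ is supported in $\psi_{p_i}(\Ba_s)$, $\sum|d\chi_i|^2\le Cs^{-2}$, and the sets $\psi_{p_i}(\Ba_{C_3t})$ have bounded multiplicity. Let $u$ lie in the spectral subspace of $\Delta_f$ for $[0,c]$. It is smooth. If each $\chi_iu$ lies in the subspace belonging to its chart, then \eqref{eq:ims} gives
$$\|u\|^2\le C_4^2\,(c+Cs^{-2})\|u\|^2 .$$
Fix $c$ small and $s$ large. Then $u=0$. Therefore, by (b),
$$N_f(c)\le C\sum_i\vol_{f\circ\psi_{p_i}}(C_3t)\le CV_f(C).$$

\emph{Lower bound.} Using (a), cover $M$ by sets $\psi_{p_i}(\Ba_1)$ which fall into at most $C$ families, such that within a family the sets $\psi_{p_i}(\Ba_{C_2})$ are disjoint. By (b), one of the families satisfies $V_f(c)\le C\sum_i\vol_{f\circ\psi_{p_i}}(2)$. Let $\mathscr V$ be the algebraic direct sum of the spaces given by Proposition \ref{prop:lower} in the charts of this family. Then $V_f(c)\le C\dim\mathscr V$.

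For $u\in\mathscr V$ put $u'=G^{-1}u$ in each chart. By (c),
$$\la u,u'\ra_g\ge c\|u\|_g^2,\qquad \|u'\|_g+\|\bpat_fu\|_g+\|\bpat_f^{\dag_g}u'\|_g\le C\|u\|_g .$$
Take $\delta$ to be a large constant. By Lemma \ref{lm:pair}, no nonzero $u\in\mathscr V$ lies in $\{|D_f|\ge\delta\}$. So the spectral projection for $[0,\delta^2]$ is injective on $\mathscr V$, and $\dim\mathscr V\le N_f(\delta^2)$.
\end{proof}

\begin{rem}\label{rem:local}
For a test form $u$ on $\C^n$, the proof of the upper bound involves only the charts that meet its support. If $|\pat f|^2\ge C\lambda$ within distance $C\lambda^{-1/2}$ of the support, then all the relevant codimensions vanish. Hence $\|D_fu\|^2\ge\lambda\|u\|^2$.
\end{rem}

\subsection{Applications}

\begin{crl}\label{crl:disc}
Let $(M,g)$ be as in Theorem \ref{thm:main}, and put $\sigma=1+|\nabla f|^2$.
\begin{enumerate}
\item $\Delta_f$ has purely discrete spectrum if and only if $|\nabla f|\to\infty$ at infinity.
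\item For $p>0$, the operator $(1+\Delta_f)^{-p}$ is of trace class if and only if $p>n$ and
$$\int_M\sigma^{n-p}\prod_j\big(1+h_j^2/\sigma^2\big)\,dv_g<\infty .$$
\end{enumerate}
\end{crl}

\begin{proof}
(1) If $|\nabla f|\to\infty$, then every $V_f(\lambda)$ is finite. Conversely, suppose $|\nabla f|$ is bounded on a divergent sequence. We may assume that its points have disjoint charts. Lelong's inequality \cite{Chi} says that an analytic set of pure dimension $n$ has volume at least $\pi^n\rho^{2n}/n!$ in a ball of radius $\rho$ centered on it. Apply it to the graph in each chart. By (b), $V_f(\lambda)=\infty$ for large $\lambda$.

(2) By \eqref{eq:main}, the condition is the convergence of $\int^\infty V_f(\lambda)\lambda^{-p-1}d\lambda$. Expand the product in $V_f$ and integrate in $\lambda$ first.
\end{proof}

\begin{ex}[Failure of the Weyl exponent]\label{ex:weyl}
Let $f=z_1z_2+\phi(z_2)$, with $\phi$ entire. The map $\pat f$ is a volume preserving automorphism of $\C^2$. So the Weyl integral $\int(\lambda-|\pat f|^2)_+^2$ equals $c\lambda^4$ for every $\phi$. On the other hand,
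$$V_f(\lambda)=\pi\int_{\C}(\lambda-|y|^2)_+\Big((\lambda+\lambda^{-1})^2+|\phi''(y)|^2\Big)dy .$$
For $\phi=y^k$ this gives $N_f(\lambda)\asymp\lambda^{\max(4,k)}$ as $\lambda\to\infty$. These potentials are not strongly tame when $k\ge4$. If $\phi$ is not a polynomial, the spectrum is still discrete, and $N_f$ grows faster than every power of $\lambda$.
\end{ex}

\begin{ex}[Quasi-homogeneous polynomials]\label{ex:qh}
Let $W$ be quasi-homogeneous of weight $1$, with an isolated critical point and with any weights $q_i\in(0,1)$. Let $f$ be $W$ plus terms of weight less than $1$. At $z=(t^{q_i}\zeta_i)$ with $|\zeta|=1$ we have $f_i=t^{1-q_i}(W_i(\zeta)+o(1))$ as $t\to\infty$. So the spectrum is discrete. In \cite{Fa} this is proved for $q_i\le1/2$.
\end{ex}

\begin{ex}[Exceptional unimodal singularities]
The spectrum is discrete for all fourteen families listed in \cite[\S3.1]{Fa}, and for every value of the modulus $a$. The case $a=0$ falls under Example \ref{ex:qh}. For $a\ne0$ so do the following ten families, where $W$ is the part in brackets:
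\begin{gather*}
(x^3+axy^5)+y^7,\quad (x^3+ay^8)+xy^5,\quad (x^3+axy^6)+y^8,\\
(x^3y+axy^4)+y^5,\quad (x^3y+axy^5)+y^6,\quad (x^4+ay^6)+xy^4,\\
(x^3+axy^3+yz^2)+y^4,\quad (x^3+y^2z+az^5)+xz^3,\\
(x^3+axy^4+yz^2)+y^5,\quad (x^2y+y^2z+az^5)+xz^3 .
\end{gather*}
For the other four, suppose that $\pat f$ is bounded on a divergent sequence.
\begin{itemize}
\item For $x^4+y^5+ax^2y^3$, both variables diverge. Then $|x|^2\asymp|y|^3$ and $|x|\asymp|y|$, which is impossible.
\item For $x^3y+xy^4+ax^2y^3$, both variables diverge. Then $|x|^2\asymp|y|^3\asymp|xy^2|$, which is impossible.
\item For $x^4+y^2z+xz^2+ax^3z$, the variable $x$ diverges. The bound on $f_x$ gives $z\sim-4x/(3a)$ or $z\sim-3ax^2$. Then $y\to0$ and $|f_z|\asymp|x|^3$, a contradiction.
\item For $x^3+y^3+z^4+axyz^2$, the variable $z$ diverges and $|xy|\asymp|z|^2$. If, say, $|x|\le|y|$, then $f_x$ is unbounded, a contradiction.
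\end{itemize}
\end{ex}

\section{The spectrum in each degree}

\emph{In this section $f$ is a polynomial on $\C^n$.}

\subsection{Construction of forms of low degree}

\begin{lm}\label{lm:dist}
Let $\varrho(w)$ be the distance from $w$ to $\Gamma_f$. Then $\|\varrho u\|\le C\|u\|$ for $u\in\cM\cap\cS$.
\end{lm}

\begin{proof}
Let $s\ge1$ and let $v$ be supported in $\{|w|<s\}$. By locality $\||w|Pv\|\le Cs\|v\|$. If $\varrho(0)$ is a large enough multiple of $s$, then Corollary \ref{crl:zero} gives $R\ge(2Cs)^2$. So $\|Pv\|\le\|v\|/2$, and hence $\|Dv\|\ge c\|v\|$.

By translation this holds for balls with any center. Use \eqref{eq:ims} with $s$ a large constant. We get $\|Dv\|\ge c\|v\|$ for all $v\in\Dom D$ supported in $\{\varrho\ge C\}$. Now take $v=(\varrho-C)_+u$.
\end{proof}

\begin{prop}\label{prop:low}
There is $\rho=\rho(n)$ with the following property. Let $0\le m\le n$. Suppose that $\Gamma_f$ meets $\{|w|<1\}$, and that $|\xi_1|,\dots,|\xi_m|<1$ on $\Gamma_f\cap\{|w|<\rho\}$. Then there is a nonzero test form $u$ of degree $n-m$ in $\Ba_\rho$ with $\|D_fu\|\le\rho\|u\|$.
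\end{prop}

\begin{proof}
Suppose not. Then for some $m$ there are counterexamples $f^{(j)}$ with $\rho_j\to\infty$.

\emph{Step 1: an approximate joint eigenvector.} By Corollary \ref{crl:zero}, each $R$ has a unit eigenvector $u^{(j)}$ with eigenvalue at most $C$. Its weighted norms are bounded independently of $j$. The operators $W_i=P\xi_i$, $i\le m$, commute on $\cM\cap\cS$, because $\xi_i$ preserves closed forms and exact forms.

After passing to a subsequence, the limit
$$\|\phi\|_\infty=\lim_j\|\phi(W)u^{(j)}\|$$
exists for every polynomial $\phi\in\C[x_1,\dots,x_m]$. It is a Hilbert seminorm with $\|1\|_\infty=1$. For large $j$ we have $|\xi_i|\le1+\varrho(w)$ on $\{|w|\le\rho_j/3\}$. Lemma \ref{lm:dist} and the weighted bounds give $\|x_i\phi\|_\infty\le C\|\phi\|_\infty$.

So the $x_i$ act as commuting bounded operators on a nonzero Hilbert space. Such a tuple has a joint approximate eigenvalue $\mu$ \cite{Bu}. We translate by $(0,\mu)$, which changes $D_f$ by a bounded operator. We obtain the following. For any $\varepsilon>0$ and all large $j$, there is a unit vector $u\in\cM\cap\cS$ with
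$$\sum_{i\le m}\|P\xi_iu\|^2\le\varepsilon^2,$$
whose weighted norms are bounded independently of $j$.

\emph{Step 2: lowering the degree.} Put $\dd_1=\sum_{i\le m}\vartheta_i\xi_i$, $\hat\dd=\dd+\dd_1$ and $X=-(\dd_1\kappa+\kappa\dd_1)$. As in Proposition \ref{prop:upper}, $X$ is local and nilpotent, and $1-X=P+\hat\dd\kappa+\kappa\hat\dd$. Hence $[\hat\dd,1-X]=[\dd_1,P]$.

Let $U=(1-X)^{-1}u=\sum_{l=0}^mX^lu$. By \eqref{eq:hom}, $X^lu=(-\kappa\dd_1)^lu$. This term has degree $l$ in the $\vartheta_i$ and degree $n-l$ in the other generators. It contains no $\gamma_i$, by Proposition \ref{prop:gap}(2). Since $\cM$ lies in degree $n$, we have $PU=u$ and $P\dd_1U=P\dd_1u$. Therefore
$$(1-X)\hat\dd U=\dd_1u-[\dd_1,P]U=P\dd_1u .$$
So $\|\hat\dd U\|\le C\varepsilon$, while $\hat\dd^\dag u=0$ and $\la U,u\ra=1$.

In the tuple defining $\hat\dd$, replace $B_i$ by $f_i$ and $\xi_i$ by $a_i^\dag$, for $i\le m$. The resulting Koszul operator is $\check\dd=J^{-1}\hat\dd J$, where $J^{-1}$ fixes $e_i,\bar e_i$ and sends $\vartheta_i$ to $\vartheta_i+e_i$. Its Laplacian is the sum of a nonnegative operator not involving the $\vartheta_i$ and of
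$$\sum_{i\le m}a_i^\dag a_i+m-\deg_\vartheta .$$
So its spectral subspace for $[0,1)$ lies in $\{\deg_\vartheta=m\}$. The component of $J^{-1}U$ with $\deg_\vartheta=m$ is $X^mu$.

Pair $J^{-1}U$ with $J^\dag u$, and apply Lemma \ref{lm:pair} to the part of $J^{-1}U$ outside that spectral subspace. This gives $1\le C(\|X^mu\|+\varepsilon)$. Fix $\varepsilon=1/(2C)$. Then $\|X^mu\|\ge c$.

\emph{Step 3: return to $\C^n$.} Write $X^mu=v\wedge\vartheta_1\cdots\vartheta_m$. Then $v$ is an $(n-m)$-form in $z$ which depends on the parameter $\xi$. The norms $\||w|v\|$ and $\|Dv\|$ are bounded independently of $j$, because $\kappa$ is local and $D\kappa$ is bounded. By Proposition \ref{prop:gap}(2), so are $\|Y_iv\|$ and $\|Y_i^\dag v\|$. Hence $\|D_fv\|$ is bounded.

Cut $v$ off in a large fixed ball in $z$, and choose $\xi$ by Fubini's theorem. After smoothing we obtain a test form whose support and Rayleigh quotient are bounded independently of $j$. This contradicts the choice of $f^{(j)}$.
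\end{proof}

\subsection{Limit graphs and the essential spectrum}

The translates of $\Gamma_f$ are algebraic varieties of dimension $n$ and of a fixed degree. By the compactness of cycles of bounded degree (see \cite{Chi}), every sequence of translates has a subsequence which converges both as closed sets and as currents. The limit $\Gamma$ is empty or algebraic of pure dimension $n$. The form $\varpi=\sum d\xi_j\wedge dz_j$ vanishes on each translate, and hence on the regular part of $\Gamma$.

\begin{thm}\label{thm:degree}
Let $0\le k\le2n$. The operator $\Delta_f$ on $k$-forms has nonempty essential spectrum if and only if $|k-n|\le\vd(f)$.
\end{thm}

\begin{proof}
We use the following consequences of the K\"ahler identities \cite[\S2.3]{LW}.
\begin{itemize}
\item $\Delta_f$ commutes with multiplication by the K\"ahler form $\omega$.
\item $2\Delta_f$ is the Laplacian of $d_f=d+d(f+\bar f)\wedge$.
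\item The map $u\mapsto *\bar u$ intertwines $\Delta_f$ and $\Delta_{-f}$.
\end{itemize}
By the Lefschetz isomorphism we may assume $k=n-m$ with $m\ge0$. By \eqref{eq:ims}, Rellich's lemma and the min-max principle, the essential spectrum in degree $k$ is nonempty exactly when the following holds:
\begin{itemize}
\item[$(*)$] There are points $p_j\to\infty$ and unit test $k$-forms $u_j$ in a fixed ball such that $\|D_{f^{(j)}}u_j\|$ is bounded, where $f^{(j)}=f(p_j+\cdot)$.
\end{itemize}
Below, $\Gamma$ denotes the limit of the graphs of $\pat f^{(j)}$, and $Z$ is the closure of its projection to the $z$-space. The set $Z$ is algebraic.

\emph{Suppose that $(*)$ holds.} Pass to a subsequence for which $\Gamma$ exists. On compact sets disjoint from $Z$ we have $|\pat f^{(j)}|\to\infty$ uniformly. By Remark \ref{rem:local}, applied to cutoffs of $u_j$, the forms $u_j$ tend to $0$ in $L^2$ on such sets.

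Define $k$-forms $v_j$ by $\omega^m\wedge v_j=*\bar u_j$, and put $T_j=u_j\wedge v_j$. Then $|T_j|\le C|u_j|^2$ and $\int T_j\wedge\omega^m=1$. Moreover
$$dT_j=d_{f^{(j)}}u_j\wedge v_j\pm u_j\wedge d_{-f^{(j)}}v_j$$
is bounded in $L^1$. So a subsequence converges to a nonzero normal current of real dimension $2m$ supported in $Z$. A normal current of dimension $2m$ whose support has zero $2m$-dimensional Hausdorff measure vanishes \cite[4.1.20]{Fed}. Hence $\dim Z\ge m$.

\emph{Suppose that some limit graph has $l=\dim Z\ge m$.} Let $Z_0$ be the set of smooth points of $Z$ in one of its $l$-dimensional components. Consider the map $(z,\xi)\mapsto(z,\xi|_{T_zZ_0})$ from the part of $\Gamma$ over $Z_0$ to $T^*Z_0$. It pulls the symplectic form back to $\varpi$, which vanishes. So the closure of its image has dimension at most $l$, and is therefore finite over a Zariski open subset of $Z_0$.

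Thus there is a point of $Z_0$ in the projection of $\Gamma$ near which $\xi|_{T_zZ_0}$ is bounded on $\Gamma$. Take this point as the origin. Choose unitary coordinates whose first $l$ axes are tangent to $Z_0$ there. For $(z,\xi)\in\Gamma$ with $z$ small, and for $i\le l$, we then have
$$|\xi_i|\le C'(1+|z|\,|\xi|),$$
where $C'$ depends on $\Gamma$.

Let $\rho$ be the constant of Proposition \ref{prop:low}. For a large fixed $t$, the image of $\Gamma$ under $(z,\xi)\mapsto(tz,\xi/t)$ meets $\{|w|<1\}$. On its intersection with $\{|w|\le\rho\}$ we have $|\xi_i|\le1/2$ for $i\le m$. So for large $j$ the polynomials $f^{(j)}(z/t)$ satisfy the hypotheses of Proposition \ref{prop:low}. Scaling back gives $(*)$.
\end{proof}

\begin{thebibliography}{AHK}

\bibitem[AN]{AN} Y. Akizuki and S. Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. 30 (1954), 266--272.

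\bibitem[AHK]{AHK} J. Arnlind, J. Hoppe and M. Kontsevich, \emph{Quantum minimal surfaces}, arXiv:1903.10792.

\bibitem[Be]{Be} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, arXiv:math/0211235.

\bibitem[BDY]{BDY} M. Braverman, X. Dai and J. Yan, \emph{The classical Weyl law for Schr\"odinger operators on complete Riemannian manifolds}, arXiv:2605.07200.

\bibitem[Bu]{Bu} J. Bunce, \emph{The joint spectrum of commuting nonnormal operators}, Proc. Amer. Math. Soc. 29 (1971), 499--505.

\bibitem[CV]{CV} S. Cecotti and C. Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys. B 367 (1991), 359--461.

\bibitem[Ch]{Ch} P. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem[Chi]{Chi} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem[CT]{CT} L. Cornalba and W. Taylor, \emph{Holomorphic curves from matrices}, arXiv:hep-th/9807060.

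\bibitem[DY1]{DY1} X. Dai and J. Yan, \emph{Witten deformation for noncompact manifolds with bounded geometry}, arXiv:2005.04607.

\bibitem[DY2]{DY2} X. Dai and J. Yan, \emph{Witten deformation on non-compact manifolds: heat kernel expansion and local index theorem}, arXiv:2011.05468.

\bibitem[DY3]{DY3} X. Dai and J. Yan, \emph{Weyl law for Schr\"odinger operators on noncompact manifolds, heat kernel, and Karamata--Hardy--Littlewood theorem}, arXiv:2504.15551.

\bibitem[Fa]{Fa} H. Fan, \emph{Schr\"odinger equations, deformation theory and $tt^*$-geometry}, arXiv:1107.1290.

\bibitem[FW]{FW} H. Fan and J. Wang, \emph{Hodge theory of Novikov type Landau--Ginzburg models}, arXiv:2610.27517.

\bibitem[Fed]{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[Fef]{Fef} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem[Fo]{Fo} G. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

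\bibitem[HN]{HN} B. Helffer and F. Nier, \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.

\bibitem[KL]{KL} S. Klimek and A. Lesniewski, \emph{Local rings of singularities and $N=2$ supersymmetric quantum mechanics}, Comm. Math. Phys. 136 (1991), 327--344.

\bibitem[LP]{LP} R. Lazarsfeld and M. Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. 182 (2010), 605--633.

\bibitem[LW]{LW} S. Li and H. Wen, \emph{On the $L^2$-Hodge theory of Landau--Ginzburg models}, arXiv:1903.02713.

\bibitem[NS]{NS} N. Nekrasov and A. Schwarz, \emph{Instantons on noncommutative $\mathbb R^4$, and $(2,0)$ superconformal six dimensional theory}, Comm. Math. Phys. 198 (1998), 689--703.

\bibitem[St]{St} P. St\v reda, \emph{Theory of quantised Hall conductivity in two dimensions}, J. Phys. C 15 (1982), L717--L721.

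\bibitem[Wi]{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\bibitem[WY]{WY} D. Wu and S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020), 103--133; arXiv:1711.09475.

\end{thebibliography}
\end{document}
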